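\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
\title{Porosity, Closed Subgroups and Pansu's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carnot group, Porous set, Regular point, Pansu's theorem}

\begin{abstract}
We give a short proof of the theorem of Pinamonti and Speight that the horizontal derivatives of a Lipschitz function on a Carnot group act linearly outside a $\sigma$-porous set. We first show that all points outside a $\sigma$-porous set are regular. We then show that at a regular point the derivatives form the horizontal part of a Lie algebra. This gives linearity, and it gives Pansu differentiability whenever the horizontal gradient exists. Pansu's theorem for Euclidean targets follows.
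\end{abstract}

\maketitle

\section{Introduction}

Carnot groups (Definition \ref{Carnotdef}) are nilpotent Lie groups with dilations and a compatible left invariant distance. This is enough structure to form difference quotients, and Pansu \cite{PP} proved that Lipschitz maps between such groups are differentiable almost everywhere. For a real valued function, derivatives along horizontal lines exist almost everywhere by Fubini's theorem. The difficulty is to assemble these derivatives into a differential.

Porosity (Definition \ref{def_porous}) measures how rarely the assembly fails. Every $\sigma$-porous set is both meagre and null, and the converse is false already in $\bbR$; see the survey \cite{Zaj05}. For Lipschitz maps on separable Banach spaces, Preiss and Zaj\'i\v{c}ek \cite{PZ01} showed that directional derivatives act linearly outside a $\sigma$-porous set. Lindenstrauss and Preiss \cite{LP03} introduced regular points, at which a directional derivative also describes the function along nearby parallel segments. They showed that the irregular points form a $\sigma$-porous set.

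Pinamonti and Speight \cite{PS} carried both results over to Lipschitz functions $f\colon\bbG\to\bbR$ on a Carnot group. They concluded that, outside a $\sigma$-porous set, $f$ is Pansu differentiable wherever its horizontal gradient exists. Their proof has two separate porosity arguments, both based on a H\"older estimate for conjugation. It also needs an exact factorization of $\exp(U+V)$, proved by induction on the step, and a factorization of arbitrary points with control of lengths. Magnani, Pinamonti and Speight \cite{MPS} later treated measurable domains and Banach homogeneous targets, using derivatives in all directions of the group. Their porosity argument rests on H\"older estimates for products and conjugates \cite[Lemmas 3.1 and 3.2]{MPS}. It applies such estimates in the domain as well as in the target.

In this paper we prove all of the above results of \cite{PS} with one porosity argument, no H\"older estimates and no factorizations. The argument has two steps.

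The first step is Proposition \ref{irregularporous}. Outside a $\sigma$-porous set, the limit of a difference quotient at scale $t$ is unchanged when its base point is moved by $O(t)$. In particular, the points outside this set are regular. The exceptional set consists of the porosity points of countably many sets on which the difference quotients obey a uniform bound. Since we never need to exhibit a hole of a given size, continuity of multiplication replaces the H\"older estimates.

The second step takes place at a single point $x$. The pairs (direction, derivative) which are stable under such moves form a closed subgroup of $\bbG\times\bbR$ (Lemma \ref{subgroup}). If $x$ is regular, the horizontal elements of its Lie algebra are exactly the pairs $(E,Ef(x))$. A Lie algebra is closed under sums, so directional derivatives act linearly (Theorem \ref{porosityderivatives}, which contains \cite[Theorem 3.7]{PS}). It is also closed under brackets, so the horizontal gradient determines a Pansu differential (Theorem \ref{differentiableatlast}). Thus linearity, which is a separate hypothesis in \cite[Theorem 4.6]{PS}, is a consequence of regularity. Corollaries \ref{directionaltodiff} and \ref{Pansucor} then recover \cite[Corollaries 4.8 and 4.10]{PS}.

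Several of the ideas have earlier sources. Proposition \ref{irregularporous} is a version of \cite[Proposition 3.3]{LP03} and \cite[Proposition 4.3]{PS}. Its proof follows Pansu's device of moving the base point into a set of uniform convergence (see \cite[Proposition 10.3.15]{LD}), with non-porosity in the role of density. Non-porosity is used in this way in Banach spaces in \cite{Zaj12}. Moving the base point by $O(t)$ to gain additivity is also the idea behind the derivative of Michel and Penot \cite{MP84}. Lemma \ref{Lie} is a classical part of Cartan's closed subgroup theorem, which is applied to subgroups generated by horizontal lines in \cite[Section 2.1]{DMMPR}. Our contribution is to combine these ideas so that a single subgroup yields all of the conclusions. As in \cite{PS}, our maps are defined on all of $\bbG$ and have Euclidean targets. We do not treat the more general domains and targets of \cite{MPS}.

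\section{Preliminaries}

This section fixes notation. The standard facts about Carnot groups listed here can be found in \cite{BLU, LD}.

\subsection{Carnot groups}

\begin{definition}\label{Carnotdef}
A \emph{Carnot group} is a connected, simply connected Lie group $\bbG$ whose Lie algebra has a decomposition $\mathfrak g=V_1\oplus\cdots\oplus V_s$ with $[V_1,V_j]=V_{j+1}$ for $1\leq j\leq s$, where $V_{s+1}=\{0\}$.
\end{definition}

Fix such a group, with identity $0$, and a basis $X_1,\ldots,X_m$ of $V_1$. The map $\exp\colon\mathfrak g\to\bbG$ is a diffeomorphism, and the Baker--Campbell--Hausdorff formula reads
\begin{equation}\label{BCH}
\exp(X)\exp(Y)=\exp\big(X+Y+\tfrac12[X,Y]+\cdots\big).
\end{equation}
The dots stand for a fixed finite linear combination of brackets of length at least three. For $t>0$, the \emph{dilation} $\delta_t$ is the automorphism of $\bbG$ with $\delta_t\exp(X)=\exp(t^jX)$ for $X\in V_j$. Lebesgue measure on $\mathfrak g$ is carried by $\exp$ to a Haar measure $\mu$, which is both left and right invariant.

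The product $\bbG\times\bbR$ is again a Carnot group. Its Lie algebra is $\mathfrak g\times\bbR$, with $[(X,a),(Y,b)]=([X,Y],0)$ and $\exp(X,a)=(\exp X,a)$.

\subsection{Carnot-Carath\'eodory distance}

Declare $X_1,\ldots,X_m$ orthonormal. The \emph{Carnot-Carath\'eodory distance} $d(x,y)$ is the infimum of the lengths of absolutely continuous curves from $x$ to $y$ which are almost everywhere tangent to the span of these left invariant fields. We write $d(x)=d(x,0)$. The distance $d$ induces the manifold topology, its closed balls are compact, and
\[d(zx,zy)=d(x,y),\qquad d(\delta_tx,\delta_ty)=t\,d(x,y).\]
In particular, $r\mapsto x\exp(rE)$ is Lipschitz for $E\in V_1$, and the open balls satisfy $\mu(B(x,r))=cr^Q$ for constants $c,Q>0$.

\subsection{Directional derivatives and Pansu differentiability}

\begin{definition}
The \emph{directional derivative} of $f\colon\bbG\to\bbR$ at $x$ in the direction $E\in V_1$ is
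\[Ef(x)=\lim_{t\to0}\frac{f(x\exp(tE))-f(x)}{t},\]
provided the limit exists. The \emph{horizontal gradient} is the vector $\nabla_Hf(x)=(X_1f(x),\ldots,X_mf(x))$, provided all of its entries exist.
\end{definition}

If $Ef(x)$ exists, then $(rE)f(x)$ exists and equals $rEf(x)$ for every $r\in\bbR$.

\begin{definition}
We call $L\colon\bbG\to\bbR^N$ \emph{group linear} if $L(uv)=L(u)+L(v)$ and $L(\delta_tu)=tL(u)$ for all $u,v\in\bbG$ and $t>0$. We call $f\colon\bbG\to\bbR^N$ \emph{Pansu differentiable} at $x$, with differential $L$, if $L$ is group linear and
\[f(xh)-f(x)-L(h)=o(d(h))\quad\mbox{as }h\to0.\]
\end{definition}

Let $p(h)\in\bbR^m$ list the coordinates of the $V_1$ component of $\exp^{-1}(h)$ in the basis $X_1,\ldots,X_m$. The map $p$ is group linear by \eqref{BCH}.

\subsection{Porous sets}

\begin{definition}\label{def_porous}
Let $\lambda>0$. A set $F\subset\bbG$ is \emph{$\lambda$-porous at $x$} if there are points $y\neq x$ arbitrarily close to $x$ with $B(y,\lambda d(x,y))\cap F=\varnothing$. It is \emph{porous} if, for a single $\lambda>0$, it is $\lambda$-porous at all of its points. Countable unions of porous sets are called \emph{$\sigma$-porous}.
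\end{definition}

No point of a porous set is a density point of its closure. Since $\mu$ is doubling, the Lebesgue density theorem \cite[Theorem 1.8]{Hei01} shows that $\sigma$-porous sets are null. We will obtain $\sigma$-porous sets from the following standard observation.

\begin{lemma}\label{porositypoints}
For every $F\subset\bbG$ there is a $\sigma$-porous set $F^*$ such that every $x\in F\setminus F^*$ satisfies $\dist(y,F)=o(d(x,y))$ as $y\to x$.
\end{lemma}

\begin{proof}
Let $F_j$ be the set of points of $F$ at which $F$ is $(1/j)$-porous. It is porous because $F_j\subset F$. If $x\in F\setminus F_j$, then $\dist(y,F)\leq d(x,y)/j$ for all $y$ near $x$. Take $F^*=\bigcup_{j\geq1}F_j$.
\end{proof}

\section{Regularity and porosity}

In this section and the next, $f\colon\bbG\to\bbR$ is Lipschitz with constant $K$, unless stated otherwise. We first express regularity in terms of difference quotients with a moving base point. We then show that the irregular points form a $\sigma$-porous set.

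\subsection{Difference quotients}

For $y,v\in\bbG$ and $t>0$, put
\[\Delta_t(y,v)=\frac{f(y\delta_tv)-f(y)}{t}.\]
Directly from the definition, $\Delta_t(y,0)=0$ and
\begin{gather}
\Delta_t(y,uv)=\Delta_t(y,u)+\Delta_t(y\delta_tu,v),\label{cocycle}\\
|\Delta_t(y,u)-\Delta_t(y,v)|\leq Kd(u,v).\label{lip}
\end{gather}
By \eqref{cocycle} we have $\Delta_t(y\delta_th,v)=\Delta_t(y,hv)-\Delta_t(y,h)$, so \eqref{lip} gives
\begin{equation}\label{move}
|\Delta_t(y\delta_th,v)-\Delta_t(y,v)|\leq Kd(hv,v)+Kd(h).
\end{equation}
For fixed $v$, the right side tends to $0$ as $h\to0$, because multiplication is continuous.

\begin{definition}\label{defGamma}
A family $(y_t)_{t>0}$ in $\bbG$ is \emph{admissible at $x$} if $d(x,y_t)=O(t)$ as $t\downarrow0$. We let $\Gamma_x$ be the set of $(v,a)\in\bbG\times\bbR$ such that
\[\lim_{t\downarrow0}\Delta_t(y_t,v)=a\quad\mbox{for every family $(y_t)$ admissible at $x$.}\]
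\end{definition}

\subsection{Regular points}

The next definition is \cite[Definition 4.2]{PS}, where the point $y$ is written as $x\delta_t(u)$ with $d(u)\leq1$.

\begin{definition}\label{defregularpoint}
A point $x$ is \emph{regular} if, whenever $E\in V_1$ and $Ef(x)$ exists,
\begin{equation}\label{reg}
\lim_{t\to0}\ \sup_{d(x,y)\leq|t|}\left|\frac{f(y\exp(tE))-f(y)}{t}-Ef(x)\right|=0.
\end{equation}
\end{definition}

\begin{lemma}\label{regularGamma}
A point $x$ is regular if and only if $(\exp E,Ef(x))\in\Gamma_x$ for every $E\in V_1$ such that $Ef(x)$ exists.
\end{lemma}

\begin{proof}
Suppose $x$ is regular, $Ef(x)$ exists and $d(x,y_t)\leq Rt$ for small $t$, where $R>0$. Applying \eqref{reg} to $E/R$ gives
\[\Delta_t(y_t,\exp E)=R\,\Delta_{Rt}(y_t,\exp(E/R))\to Ef(x).\]
For the converse, let $y_t$ attain the supremum in \eqref{reg} for each $t>0$. This family is admissible, so \eqref{reg} holds as $t\downarrow0$. Replacing $E$ by $-E$ gives the limit as $t\uparrow0$.
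\end{proof}

\begin{proposition}\label{irregularporous}
There is a $\sigma$-porous set $P\subset\bbG$ such that, for all $x\notin P$ and $(v,a)\in\bbG\times\bbR$,
\[\lim_{t\downarrow0}\Delta_t(x,v)=a\quad\Longrightarrow\quad(v,a)\in\Gamma_x.\]
In particular, every point outside $P$ is regular.
\end{proposition}

\begin{proof}
Let $D$ be a countable dense subset of $\bbG\times\bbR$. For $(v,a)\in D$, rational $q>0$ and integers $k\geq1$, consider the set
\[F=F(v,a,q,k)=\{z\in\bbG:|\Delta_t(z,v)-a|\leq q\mbox{ for all }0<t<1/k\}.\]
Let $P$ be the union of the countably many sets $F^*$ given by Lemma \ref{porositypoints}.

Fix $x\notin P$ and a family $(y_t)$ admissible at $x$. It suffices to show that
\begin{equation}\label{key}
\limsup_{t\downarrow0}|\Delta_t(y_t,v)-a|\leq\limsup_{t\downarrow0}|\Delta_t(x,v)-a|
\end{equation}
for all $(v,a)\in\bbG\times\bbR$. By \eqref{lip}, both sides are finite and continuous in $(v,a)$, so we may assume $(v,a)\in D$.

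Let $q$ be any rational number larger than the right side of \eqref{key}. Then $x\in F=F(v,a,q,k)$ for some $k$. Since $x\notin F^*$ and $d(x,y_t)=O(t)$, we have $\dist(y_t,F)=o(t)$. In other words, there are $h_t\to0$ with $y_t\delta_th_t\in F$. For $t<1/k$, inequality \eqref{move} gives
\[|\Delta_t(y_t,v)-a|\leq q+Kd(h_tv,v)+Kd(h_t).\]
The right side tends to $q$, which proves \eqref{key}. The last assertion follows from Lemma \ref{regularGamma}.
\end{proof}

\section{Linearity and differentiability}

We now show that $\Gamma_x$ is a closed subgroup at every point $x$. When $x$ is regular, we read off linearity and differentiability from its Lie algebra.

\subsection{Algebraic lemmas}

\begin{lemma}\label{subgroup}
For every $x\in\bbG$, the set $\Gamma_x$ is a closed subgroup of $\bbG\times\bbR$.
\end{lemma}

\begin{proof}
Clearly $(0,0)\in\Gamma_x$. Let $(u,a),(v,b)\in\Gamma_x$ and let $(y_t)$ be admissible at $x$. The families $(y_t\delta_tu)$ and $(y_t\delta_t(u^{-1}))$ are also admissible, so \eqref{cocycle} gives
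\begin{align*}
\Delta_t(y_t,uv)&=\Delta_t(y_t,u)+\Delta_t(y_t\delta_tu,v)\to a+b,\\
\Delta_t(y_t,u^{-1})&=-\Delta_t(y_t\delta_t(u^{-1}),u)\to-a.
\end{align*}
Hence $\Gamma_x$ is a subgroup. It is closed because it is the common zero set of the functions $(v,a)\mapsto\limsup_{t\downarrow0}|\Delta_t(y_t,v)-a|$, which are continuous by \eqref{lip}.
\end{proof}

The next lemma holds in every Lie group. We include the usual proof.

\begin{lemma}\label{Lie}
If $\Gamma$ is a closed subgroup of a Carnot group, then
\[\Lie(\Gamma)=\{X:\exp(rX)\in\Gamma\mbox{ for all }r\in\bbR\}\]
is a Lie subalgebra.
\end{lemma}

\begin{proof}
This set is closed under scalar multiplication. Let $X,Y\in\Lie(\Gamma)$. By \eqref{BCH} and the identity $(\exp Z)^n=\exp(nZ)$, as $n\to\infty$ we have
\begin{align*}
\big(\exp(\tfrac Xn)\exp(\tfrac Yn)\big)^n&=\exp\big(X+Y+O(\tfrac1n)\big),\\
\big(\exp(\tfrac Xn)\exp(\tfrac Yn)\exp(-\tfrac Xn)\exp(-\tfrac Yn)\big)^{n^2}&=\exp\big([X,Y]+O(\tfrac1n)\big).
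\end{align*}
Since $\Gamma$ is a closed subgroup, it contains $\exp(X+Y)$ and $\exp[X,Y]$. Applying this to the pairs $(rX,rY)$ and $(rX,Y)$ shows that $X+Y$ and $[X,Y]$ belong to $\Lie(\Gamma)$.
\end{proof}

\subsection{Directional derivatives acting linearly}

By Lemmas \ref{subgroup} and \ref{Lie},
\[\Lie(\Gamma_x)=\{(X,a):(\exp(rX),ra)\in\Gamma_x\mbox{ for all }r\in\bbR\}\]
is a subalgebra of $\mathfrak g\times\bbR$. If $x$ is regular, $E\in V_1$ and $a\in\bbR$, then
\begin{equation}\label{dictionary}
Ef(x)\mbox{ exists and equals }a\quad\Longleftrightarrow\quad(E,a)\in\Lie(\Gamma_x).
\end{equation}
The forward implication is Lemma \ref{regularGamma}, applied to the directions $rE$. For the reverse implication, take $r=\pm1$ and use the constant family $y_t=x$. This shows that both one-sided limits in the definition of $Ef(x)$ equal $a$.

\begin{theorem}\label{porosityderivatives}
Let $f\colon\bbG\to\bbR$ be Lipschitz. The following holds at every regular point $x$, and hence at every $x$ outside a $\sigma$-porous set. If $E_1,E_2\in V_1$ and the derivatives $E_1f(x)$, $E_2f(x)$ exist, then for all $a_1,a_2\in\bbR$ the derivative $(a_1E_1+a_2E_2)f(x)$ exists and equals $a_1E_1f(x)+a_2E_2f(x)$.
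\end{theorem}

\begin{proof}
At a regular point this follows from \eqref{dictionary}, because $\Lie(\Gamma_x)$ is a vector space. By Proposition \ref{irregularporous}, all points outside the $\sigma$-porous set $P$ are regular.
\end{proof}

\begin{remark}
For $x\notin P$, Proposition \ref{irregularporous} says that $\Gamma_x$ is the graph of the partially defined map $v\mapsto\lim_{t\downarrow0}\Delta_t(x,v)$. By Lemma \ref{subgroup}, this map is a homomorphism on a closed subgroup of $\bbG$. It is homogeneous because $\Delta_t(x,\delta_rv)=r\Delta_{rt}(x,v)$ for $r>0$. So we have also proved \cite[Theorem 1.2]{MPS} for functions from $\bbG$ to $\bbR$.
\end{remark}

\subsection{Differentiability and Pansu's theorem}

\begin{theorem}\label{differentiableatlast}
Let $f\colon\bbG\to\bbR$ be Lipschitz and let $x$ be a regular point at which $X_1f(x),\ldots,X_mf(x)$ exist. Then $f$ is Pansu differentiable at $x$, with differential $L(h)=\langle p(h),\nabla_Hf(x)\rangle$.
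\end{theorem}

\begin{proof}
The map $L$ is group linear because $p$ is. The function $\ell=L\circ\exp$ is linear on $\mathfrak g$, takes the value $X_if(x)$ at $X_i$, and vanishes on $V_2\oplus\cdots\oplus V_s$.

We claim that $(X,\ell(X))\in\Lie(\Gamma_x)$ for every $X\in\mathfrak g$. For $X\in V_1$ this follows from \eqref{dictionary} by taking linear combinations. If it holds on $V_j$, then $\Lie(\Gamma_x)$ contains
\[[(E,\ell(E)),(Y,\ell(Y))]=([E,Y],0)\quad\mbox{for all }E\in V_1,\ Y\in V_j.\]
These elements span $V_{j+1}\times\{0\}$, so the claim follows by induction.

Since $\exp$ is onto, $(u,L(u))\in\Gamma_x$ for all $u\in\bbG$. In particular $\Delta_t(x,u)\to L(u)$ as $t\downarrow0$. The functions $\Delta_t(x,\cdot)$ are $K$-Lipschitz by \eqref{lip}, so the convergence is uniform on the compact set $\{u:d(u)=1\}$. Writing $h\neq0$ as $\delta_tu$ with $t=d(h)$ and $d(u)=1$, we obtain
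\[\frac{|f(xh)-f(x)-L(h)|}{d(h)}=|\Delta_t(x,u)-L(u)|\to0\quad\mbox{as }h\to0.\qedhere\]
\end{proof}

Proposition \ref{irregularporous} and Theorem \ref{differentiableatlast} together give the following.

\begin{corollary}\label{directionaltodiff}
For every Lipschitz $f\colon\bbG\to\bbR$, the points at which $\nabla_Hf$ exists but $f$ is not Pansu differentiable form a $\sigma$-porous set.
\end{corollary}

It remains to recall why the horizontal gradient exists almost everywhere.

\begin{lemma}\label{directionalae}
If $f\colon\bbG\to\bbR$ is Lipschitz and $E\in V_1$, then $Ef$ exists almost everywhere.
\end{lemma}

\begin{proof}
The set $Z$ where $Ef$ does not exist is Borel, since $f$ is continuous. For each $x$, the function $r\mapsto f(x\exp(rE))$ is Lipschitz on $\bbR$, so $x\exp(rE)\notin Z$ for almost every $r$. By right invariance of $\mu$ and Tonelli's theorem,
\[\mu(Z)=\int_0^1\!\int_{\bbG}\mathbf 1_Z(x\exp(rE))\dd\mu(x)\dd r=0.\qedhere\]
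\end{proof}

\begin{corollary}[Pansu's theorem]\label{Pansucor}
Every Lipschitz map $f\colon\bbG\to\bbR^N$ is Pansu differentiable almost everywhere.
\end{corollary}

\begin{proof}
Since $\sigma$-porous sets are null, Lemma \ref{directionalae} and Corollary \ref{directionaltodiff} show that almost every point is a point of Pansu differentiability of all $N$ components of $f$. At such a point, their differentials are the components of a differential of $f$.
\end{proof}

\end{document}
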